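\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\sH}{\mathsf H}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\title[Radiation damping for NLS/GP in a double well]{Radiation damping of tunneling oscillations near the symmetry breaking bifurcation for the Nonlinear Schr\"odinger/Gross-Pitaevskii Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the focusing cubic nonlinear Schr\"odinger / Gross-Pitaevskii equation (NLS/GP) on the line with a symmetric double well. Near the symmetry breaking threshold, oscillations of a two-mode reduction are known to be shadowed for long, finite times. Marzuola and Weinstein conjectured that radiation eventually damps them. For an explicit family of weakly bound double wells, we prove that every solution whose mass and binding energy are on the scale of the threshold converges locally, as $t\to\infty$, to the set of nonlinear bound states. The bifurcation point is included. No Fermi golden rule, nonresonance or genericity condition is assumed. The proof continues late time limits to complex time, where the absence of radiation is incompatible with the poles of the two-mode dynamics.
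\end{abstract}

\maketitle

\section{Introduction and Outline}

The focusing nonlinear Schr\"odinger / Gross-Pitaevskii (NLS/GP) equation
\begin{equation}\label{nls}
i\partial_tu=Hu-2|u|^2u,\qquad H=-\partial_x^2+V(x),\quad x\in\RR,
\end{equation}
models light in a Kerr medium and Bose condensates with attractive interactions. The factor $2$ only normalizes the amplitude. When $V$ is a symmetric double well, \eqref{nls} describes two coupled wave guides or a bosonic Josephson junction. Solutions with $H^1$ data are global \cite{Caz} and conserve
\[
\cN[u]=\int|u|^2\,dx,\qquad \HH[u]=\int\big(|u_x|^2+V|u|^2-|u|^4\big)\,dx .
\]
A \emph{nonlinear bound state} is a solution $e^{-i\Omega t}\Psi(x)$ with $\Psi\in H^1$.

Suppose that $H$ has two close eigenvalues. At a mass comparable to their splitting, the symmetric ground state loses its stability to a pair of asymmetric states \cite{KKSW,KKP}. A two-mode Hamiltonian reduction then has periodic orbits which move mass between the wells. Marzuola and Weinstein \cite{MW} proved that small orbits of this kind are shadowed by solutions of \eqref{nls} for many periods. Larger orbits are treated in \cite{PP,GMW}, a recent variant in \cite{CMMMS}, and exponentially long times in \cite{BS}. All of these results concern finite times. On the basis of simulations, it is conjectured in \cite{MW} that radiation damps the oscillations and that the solution relaxes to a nonlinear bound state.

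The theory of relaxation as $t\to\infty$, see \cite{SW,TY,GS,CM}, assumes a nonlinear Fermi golden rule. It also requires either data near one stable bound state or a mass far below the threshold. Three obstacles separate it from the conjecture.
\begin{enumerate}
\item The oscillations are as large as the bound states.
\item Their frequency vanishes at the bifurcation, so the first radiating harmonic has unbounded order. Harmonics also cross the edge of the continuous spectrum as the mass varies.
\item Emitted mass can form arbitrarily small and slow solitons, which obey no dispersive estimate and may return to the wells.
\end{enumerate}

\emph{We overcome these obstacles for an explicit family of double wells.} It consists of two wells of depth $E$, separated and enclosed by strong barriers:
\begin{equation}\label{V}
V=\beta_0\,\delta_0+\beta\,(\delta_{-\pi}+\delta_\pi)-E\,\mathbf 1_{(-\pi,\pi)},\qquad
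\lambda=\beta^{-7/4},\qquad \beta_0=\frac{2}{\pi\ep\lambda}.
\end{equation}
Here $\ep>0$ is small and fixed, and $\beta$ is large. We choose $E\approx1$ so that $H$ has exactly two negative eigenvalues,
\begin{equation}\label{eig}
\Omega_0=-(1+\ep)\lambda+o(\lambda),\qquad \Omega_1=-(1-\ep)\lambda .
\end{equation}
The two-mode reduction bifurcates at mass $\frac{2\pi}3\ep\lambda$. Given $K\ge3$, we consider all $H^1$ data with
\begin{equation}\label{data}
\cN[u_0]\le K\ep\lambda,\qquad \HH[u_0]\le-\ep\lambda^2/K .
\end{equation}
This includes all two-mode data with mass in $[2\ep\lambda/K,\,K\ep\lambda]$. Data with a large radiative part are also allowed.

The paper is organized as follows.
\begin{enumerate}
\item In section \ref{sec:form} we write NLS/GP as a coupled system for the wells and their exterior.
\item In section \ref{sec:dimer} we study the two-mode reduction in complex time. Its nonstationary solutions have poles, and so cannot have a wide gap in their frequency spectrum.
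\item In section \ref{sec:norad} we show that late time limits of NLS/GP do not radiate. This uses the integrability of \eqref{nls} outside the support of $V$, and it tolerates slow solitons. It already shows that the oscillations eventually become small.
\item In section \ref{sec:strip} we set up an ansatz in a strip of complex times. Moving towards its edge magnifies any remaining oscillation, however small, to unit size.
\item In section \ref{sec:main} we prove our main result. In words:

\smallskip
\noindent{\bf Theorem:} \emph{For the wells \eqref{V}, every late time limit of a solution satisfying \eqref{data} is a nonzero nonlinear bound state. In particular, the tunneling oscillations are damped to zero.}

\smallskip
\noindent The precise statement is Theorem \ref{main}.
\item In section \ref{sec:concl} we discuss what remains open. We do not treat general double wells, and we prove convergence to the set of bound states rather than to a single one.
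\end{enumerate}

Several ideas come from earlier work. Proving global attraction through a spectral gap for late time limits is the strategy of Komech and Komech \cite{KK}. The link between complex singularities and exponentially small radiation goes back to Segur and Kruskal \cite{SK}; see \cite{GGSZ} for a rigorous instance. The Lax pair \cite{ZS} has been used on a half-line in \cite{FIS}, and for a single delta potential with even data in \cite{DP}. Lemma \ref{continue} is analogous to Remling's theorem that right limits of Jacobi matrices are reflectionless \cite{Rem}. Its proof uses a device of Carleman and Levinson \cite{Koo}.

\subsection{Notation}
\begin{enumerate}
\item $C$ denotes an absolute constant, and $C_K$ one depending only on $K$. Constants in $O(\cdot)$ may depend on $K$, $\ep$ and the constant $M$ below, but not on $\beta$, on the strip width $h$, or on the solution. The symbol $o(1)$ refers to $\beta\to\infty$.
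\item For the slow time $s$ we put $\sigma=i\partial_s$, so $e^{-i\sigma s}$ has frequency $\sigma$. The \emph{spectrum} of a function of $s$ is its set of frequencies. Radiation corresponds to $\sigma>0$.
\item For $z>0$ with $z^2\in2^{\mathbb Z}$, the multipliers $\Pi_z^\pm$ form a smooth dyadic partition of unity, supported in $\pm\sigma\in[z^2/2,2z^2]$. We put $\Pi_{<z}=1-\sum_{z'\ge z}(\Pi_{z'}^++\Pi_{z'}^-)$.
\item For $G$ holomorphic near the real axis, $\tilde G(s)=\overline{G(\bar s)}$.
\item $P_c$ projects off the two bound states of $H$.
\end{enumerate}

\section{Formulation of NLS/GP as a coupled interior-exterior system}\label{sec:form}

\subsection{The linear spectrum}
Put $q=(E+\Omega)^{1/2}$. The lowest even ($j=0$) and odd ($j=1$) eigenvalues $\Omega<0$ of $H$ solve
\begin{equation}\label{disp}
\pi q+\arctan\frac q{\beta+\sqrt{-\Omega}}+(1-j)\arctan\frac{2q}{\beta_0}=\pi .
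\end{equation}
We define $E=1+o(1)$ by the value of $\Omega_1$ in \eqref{eig}. The stated value of $\Omega_0$ follows.

Deleting $\sqrt{-\Omega}$ from \eqref{disp} moves the roots by $O(\lambda^{1/2}\beta^{-2})=o(\lambda)$. It gives the two lowest eigenvalues of the interior form
\[
\mathfrak q[f]=\int_{-\pi}^\pi(|f'|^2-E|f|^2)\,dx+\beta_0|f(0)|^2+\beta|f(\pi)|^2+\beta|f(-\pi)|^2 .
\]
Its other eigenvalues exceed $2$. By Neumann bracketing, $H\ge0$ on the range of $P_c$.

Let $\psi_j$ and $\varphi_j$ be the normalized eigenfunctions of $H$ and of $\mathfrak q$. Both tend uniformly to $\pi^{-1/2}\sin x$ on $(0,\pi)$, and both equal $\pi^{-1/2}\beta^{-1}(1+o(1))$ at $\pi$. Also $\int_{|x|>\pi}\psi_j^2=O(\beta^{-2}\lambda^{-1/2})=o(1)$. We put $\psi_{R,L}=(\psi_0\pm\psi_1)/\sqrt2$.

\subsection{Scaling and a priori bounds}
Write $u=\sqrt{\ep\lambda}\,U(x,s)$ with $s=\lambda t$, and put $\sH=H/\lambda$. Then
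\[
(\sH-\sigma)U=F,\qquad F=2\ep|U|^2U .
\]
We write $f$ for $U$ on $[-\pi,\pi]$. On $x\ge\pi$ we write $w(y,s)$ for $U$, with $y=\sqrt\lambda\,(x-\pi)$. Every statement about $w$ also holds on the left half-line. The equation becomes
\begin{equation}\label{sys}
\begin{gathered}
-f_{xx}-(E+\lambda\sigma)f=\lambda F,\qquad f_x(0^+)-f_x(0^-)=\beta_0f(0),\qquad -w_{yy}-\sigma w=F,\\
a:=w(0)=f(\pi),\qquad \sqrt\lambda\,w_y(0)=f_x(\pi)+\beta a .
\end{gathered}
\end{equation}
The exterior acts on the wells with the small coupling constant
\[
\eta=\beta^{-1}\lambda^{-1/2}=\beta^{-1/8}.
\]
Put $\rho_{R,L}=\int U\psi_{R,L}\,dx$ and $\rho=(\rho_R,\rho_L)$. From now on \eqref{data} holds, $\ep$ is small depending on $K$, and $\beta$ is large depending on $K$ and $\ep$.

\begin{lem}\label{apriori}
Uniformly in $s$,
\[
\tfrac1{2K}\le|\rho|^2\le K,\qquad \|U-\rho_R\psi_R-\rho_L\psi_L\|_\infty=o(1),\qquad \beta a=\sqrt{2/\pi}\,\rho_R+o(1).
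\]
Moreover $\int|w|^2dy\le K\sqrt\lambda$, and $\rho$ solves \eqref{dimer} below, with $\tilde\rho=\bar\rho$, up to an error $o(1)$.
\end{lem}

\begin{proof}
Write $f=c_0\varphi_0+c_1\varphi_1+R$ with $R\perp\varphi_j$, and put
\[
X=\|R\|_{H^1}^2+\beta|R(\pi)|^2+\beta|R(-\pi)|^2+\int_{|x|>\pi}|U_x|^2dx .
\]
The spectral gap of $\mathfrak q$ gives $X\le C\la HU,U\ra+C_K\lambda$. Since $\HH<0$,
\[
\la HU,U\ra\le\lambda\ep\int|U|^4\le C_K\lambda(1+X).
\]
Hence $X\le C_K\lambda$. This gives the second and third claims, because $\beta\lambda\to0$. Next, \eqref{data} gives $-1/K\ge-(1+2\ep)|\rho|^2-C_K\ep$, which is the lower bound on $|\rho|^2$. The upper bounds follow from mass conservation. Pairing the equation with $\psi_{R,L}$ gives the last claim.
\end{proof}

By Arzel\`a--Ascoli, every sequence $s_n\to\infty$ has a subsequence along which $U(x,s_n+s)$ converges locally uniformly. We call the limit a \emph{limit solution}. It solves \eqref{sys} for all $s\in\RR$, is bounded in $H^1$, and obeys Lemma \ref{apriori}. Time translates of limit solutions are limit solutions.

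\section{The finite dimensional truncation in complex time}\label{sec:dimer}

With $g=3/\pi$ and $n_j=\rho_j\tilde\rho_j$, the two-mode system is
\begin{equation}\label{dimer}
\dot\rho_R=i(\rho_R+\ep\rho_L+\ep gn_R\rho_R),\qquad
\dot{\tilde\rho}_R=-i(\tilde\rho_R+\ep\tilde\rho_L+\ep gn_R\tilde\rho_R),
\end{equation}
together with the equations obtained by exchanging $R$ and $L$. In this section $\rho$ and $\tilde\rho$ are independent unknowns. Put
\[
N=n_R+n_L,\quad \xi=n_R-n_L,\quad p=\rho_L\tilde\rho_R+\rho_R\tilde\rho_L,\quad r=\rho_L\tilde\rho_R-\rho_R\tilde\rho_L .
\]
Then $\dot N=0$, $\dot\xi=2i\ep r$, $\dot r=i\ep\xi(2-gp)$ and $\dot p=-\frac g2\xi\dot\xi$. Since $p^2-r^2=N^2-\xi^2$, there is a constant $p_*$ with
\begin{equation}\label{quartic}
\dot\xi^2=4\ep^2\Big(N^2-\xi^2-\big(p_*-\tfrac g4\xi^2\big)^2\Big).
\end{equation}

\subsection{Stationary solutions}
If $\xi$ is constant, so are all the products $\rho_j\tilde\rho_k$. If also $N\ne0$, the solution is \emph{stationary}, that is, of the form $(e^{i\Omega s}\rho^*,e^{-i\Omega s}\tilde\rho^*)$. There are two cases:
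\[
\xi=0,\ \ p=\pm N,\qquad\text{or}\qquad p=2/g,\ \ \xi^2=N^2-4/g^2 .
\]
These are the symmetric, antisymmetric and asymmetric states. The last are real for $N\ge N_{cr}=2/g=2\pi/3$. Since $n_Rn_L=p^2/4$, every stationary solution with $N\in[1/2K,K]$ satisfies
\begin{equation}\label{stat}
|\rho_j\tilde\rho_k|\le C_K,\qquad |n_j|\ge C_K^{-1},\qquad|\Omega-1|\le C_K\ep .
\end{equation}

\subsection{Poles and spectral gaps}
A nonconstant solution of \eqref{quartic} is an elliptic function or a degeneration of one. It is meromorphic and has poles, all simple with residue $\pm2i/(\ep g)$.

Given $\xi$ and $N$, equations \eqref{dimer} are linear systems for $\rho$ and $\tilde\rho$. At a pole $s_0$ of $\xi$, their coefficients have simple poles with residue $\pm\operatorname{diag}(1,-1)$. So $\tilde\rho=O(|s-s_0|^{-1})$ along rays, by Gronwall's inequality. If $\rho$ were holomorphic at $s_0$, it would have to vanish there, and $\xi$ would stay bounded along a ray. Thus
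\begin{equation}\label{pole}
\text{$\rho$ does not extend holomorphically to a half-plane containing a pole of $\xi$.}
\end{equation}

\begin{lem}\label{gap}
\begin{enumerate}
\item[(a)] A nonzero solution on $\RR$ with $\tilde\rho=\bar\rho$ and spectrum in $\sigma\le0$ is stationary.
\item[(b)] Let $\Omega$ be real with $|\Omega-1|\le C_K\ep$. Let $e^{-i\Omega s}\rho$ and $e^{i\Omega s}\tilde\rho$ be holomorphic and bounded by $CM$ for $\Im s<0$. Suppose that in this rotating frame \eqref{dimer} holds up to errors $O(e^{2.19\Im s})$, and that $n_R+n_L\to N\neq0$ as $\Im s\to-\infty$. Suppose that $\rho$ has no spectrum in $(0,1/2)$. If $\ep\le\ep_0(K,M)$, then in the same frame $(\rho,\tilde\rho)$ differs by $O(e^{2.19\Im s})$ from a stationary solution of mass $N$ and frequency $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The function $\rho$ extends holomorphically to $\Im s>0$. The poles of $\xi$ are nonreal and symmetric about $\RR$, so by \eqref{pole} there are none.

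(b) In the rotating frame the vector field has small Lipschitz constant. Integrating vertically from $-i\infty$, a contraction argument gives an exact solution on a lower half-plane, at distance $O(e^{2.19\Im s})$ from the given one. The two functions $\rho$ have the same spectrum in $\sigma<2.19-\Omega$. So we may assume that the solution is exact.

Suppose that $\xi$ is not constant. It is bounded in a half-plane, so it is not doubly periodic, and the quartic in \eqref{quartic} has a multiple root $\xi_0$. Then $D=(\xi-\xi_0)^{-1}$ satisfies an equation $\dot D^2=\text{(polynomial in $D$ of degree $\le2$)}$. So $D$ is a polynomial in $s$, or a combination of $1$ and $e^{\pm i\nu s}$ with $|\nu|\le C\ep M^C$. In the latter case $\nu$ is real, because the zeros of $D$ are $2\pi/\nu$-periodic and avoid a lower half-plane. Either way, the spectrum of $D$ lies in $[-1/10,1/10]$.

Split $\rho=\rho_-+\rho_+$, with spectra in $[-\Omega,0]$ and $[1/2,\infty)$. After multiplication by $D$, the linear system for $\rho$ has coefficients with spectrum in $[-1/10,1/10]$. Hence $\rho_-$ and $\rho_+$ solve it separately. Now $\rho_+$ decays as $\Im s\to-\infty$, whereas every nonzero solution of that system grows. Thus $\rho=\rho_-$ is entire, contradicting \eqref{pole}.

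So the solution is stationary. Its frequency is $\Omega$ by the assumed bounds.
\end{proof}

\section{Late time limits do not radiate}\label{sec:norad}

Fix the solution $u$. Let $\alpha$ be the supremum of $|w|$ over all its limit solutions. The next result is a transparent boundary condition, valid at every exterior point, with a local cubic error. It is proved in Appendix \ref{app}.

\begin{prop}\label{transp}
There is an absolute constant $C_0$ with the following property. Let $z\ge C_0(\alpha+K\sqrt\lambda)$, and let $y_0$ be an endpoint of an interval $J\subset[0,\infty)$ of length $1/z$. Then every limit solution satisfies
\[
\big\|\Pi_z^-(w_y+\sqrt{-\sigma}\,w)(y_0)\big\|_\infty+\|\Pi_z^+w_y(y_0)\|_\infty+z\|\Pi_z^+w(y_0)\|_\infty
\le\frac{C\ep}z\sup_{J\times\RR}|w|^3 .
\]
\end{prop}

Nothing is claimed at frequencies very near $0$, where slow solitons live. We first bound their effect crudely.

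\begin{lem}\label{small}
We have $\alpha=O(\sqrt\lambda)$. For fixed $k>0$, $\ \|\Pi_{<k}(w_y+\sqrt{|\sigma|}\,w)(0)\|_\infty=O(\lambda)$.
\end{lem}

\begin{proof}
Put $m_0=K\sqrt\lambda$. Let $z_0$ be the first dyadic value above $C_1(\alpha+m_0)$, where $C_1\ge C_0$ is large. For $z\ge z_0$ and all $y$, Proposition \ref{transp} gives
\begin{equation}\label{blocks}
\|\Pi_z^\pm(w_y+\sqrt{|\sigma|}\,w)(y)\|_\infty\le C\alpha^3/z .
\end{equation}
We integrate \eqref{blocks} from $y=0$. Since $e^{-y\sqrt{|\sigma|}}$ is convolution with a probability measure,
\[
\|(1-\Pi_{<z_0})w\|_\infty\le C\|a\|_\infty+C\alpha^3/z_0^2\le C\|a\|_\infty+\alpha/2 .
\]
The remaining part $v=\Pi_{<z_0}w$ satisfies $\|v\|_{L^2_y}^2\le Cm_0$ and $|v_{yy}|\le Cz_0^2\alpha$. Hence
\[
\|v\|_\infty\le C\|v\|_2^{4/5}\|v_{yy}\|_\infty^{1/5}\le Cm_0^{2/5}(\alpha+m_0)^{3/5}.
\]
Taking the supremum over limit solutions gives $\alpha\le C(\sup\|a\|_\infty+m_0)=O(\sqrt\lambda)$. Then $v_y$ and $\sqrt{|\sigma|}\,v$ are $O(z_0\alpha)=O(\lambda)$, and summing \eqref{blocks} over $z$ gives $O(\alpha^3/z_0)=O(\lambda)$.
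\end{proof}

\begin{prop}\label{approx}
Let $\beta_n\to\infty$ and let $U_n$ be limit solutions. Along a subsequence, $\rho_n$ converges locally uniformly to a stationary solution of \eqref{dimer} with mass in $[1/2K,K]$.
\end{prop}

\begin{proof}
By Lemma \ref{apriori}, a subsequence converges to a solution of \eqref{dimer}, and $\beta a\to\sqrt{2/\pi}\,\rho_R$. For each fixed $z$, Proposition \ref{transp} and Lemma \ref{small} give $\beta\,\Pi_z^+a=O(\beta\lambda^{3/2})=o(1)$. The same holds on the left. Now apply Lemma \ref{gap}(a).
\end{proof}

Thus the remaining oscillation is small when $\beta$ is large. The rest of the paper shows that it is zero.

\section{An Ansatz in a complex strip}\label{sec:strip}

Let $U$ be a limit solution and let $h\ge0$. We work in the strip $S_h=\{|\Im s|\le h\}$, and write $\tau=\Im s$.

\subsection{The phase}
By Proposition \ref{approx}, $|\rho_R|\ge C_K^{-1}$ and $|\partial_s\arg\rho_R-1|\le C_K\ep$. Let $\theta$ be the convolution of $\arg\rho_R$ with $\pi^{-1/2}T^{-1}e^{-s^2/T^2}$, where $T=30e^{h/30}$. It is entire and real on $\RR$. For $|\tau|\le T$,
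\[
|\theta'-1|\le C_K\ep,\qquad|\theta''|\le C_K\ep/T .
\]
On a horizontal line of $S_h$ we therefore have $|\Im\theta(s)-\Im\theta(s')|\le C_K\ep h\min(1,|s-s'|/T)$. For small $\ep$ this gives
\begin{equation}\label{temp}
|e^{i\theta(s)}|\le C\la s-s'\ra^{1/4}|e^{i\theta(s')}|\qquad\text{when }\Im s=\Im s'.
\end{equation}

We use three standard facts about multipliers.
\begin{enumerate}
\item[(M1)] Let a symbol be holomorphic and bounded by $B$ within distance $r$ of an interval of length $L$, where $C^{-1}\le r\le L$. After a smooth cutoff adapted to the interval, its kernel $\mathsf k$ satisfies $\int\la s\ra^{1/4}|\mathsf k|\le CB(L/r)^{1/2}$, by Plancherel's theorem. If $r\sim L$, integration by parts gives this for operator valued symbols too. By \eqref{temp}, such multipliers preserve bounds by $|e^{i\theta}|$ on each line.
\item[(M2)] If $G$ has spectrum in $\sigma\ge-0.004$ and $|G|\le|e^{i\theta}|$ on $\tau=h$, then $|G|\le Ce^{-0.99(h-\tau)}|e^{i\theta}|$ in $S_h$. This follows from the Poisson formula and \eqref{temp}.
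\item[(M3)] Let $G$ be holomorphic with $|G|\le|e^{i\theta}|$ in $S_h$. Let $\Pi$ be a fixed smooth cutoff equal to $1$ on $|\sigma+1|\le\gamma$. Shifting contours to $\tau=\pm h$ gives $G-\Pi G=O(e^{-(\gamma-0.01)h})$ on $\RR$.
\end{enumerate}

\subsection{The norm}
Fix $\kappa=10^{-2}$, $\kappa'=10^{-4}$ and a dyadic $k\le\kappa'/10$. Put
\[
Y=100h+1/k,\qquad \ell=\min(1,\beta^{-1}e^{0.6h}).
\]
Let $I_h$ consist of $[-\pi,\pi]$ and the two exterior segments $0\le y\le Y$. We use weights $\mathsf p,\mathsf q,\mathsf r$ which equal $1$ on $[-\pi,\pi]$. Outside they are
\[
\mathsf p=\beta^{-1}e^{-\kappa y}+\ell\,e^{-0.99(h-\tau)+\kappa'y},\qquad
\mathsf q=\beta^{-1}e^{\kappa'y},\qquad \mathsf r=\beta^{-1}e^{-\kappa y/4}.
\]
The first term of $\mathsf p$ is the tail of the trapped state. The second allows for a wave at frequency near $0$, such as the tail of a distant soliton. For $y\le Y$,
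\begin{equation}\label{weights}
\mathsf p\le2e^{\kappa'y},\qquad\text{and}\qquad \mathsf p\le C\beta^{-1}e^{-\kappa y/3}\ \text{ if }\tau\le0 .
\end{equation}

Let $\|U\|_h$ be the infimum of all $M$ for which $U=U_1+U_2$ on $I_h\times\RR$, where $U_1$ extends holomorphically to $S_h$ and
\begin{equation}\label{norm}
|U_1|\le M|e^{i\theta}|\,\mathsf p\ \text{ on }S_h,\qquad |U_2|\le Me^{-2.3h}\mathsf q\ \text{ on }\RR .
\end{equation}
The term $U_2$ spares us from continuing the far field to complex time.

Let $\Pi^\circ$ equal $1$ on $|\sigma+1|\le1/8$ and be supported in $|\sigma+1|\le1/4$. Put $b=\Pi_{<k}w_y(0)$. The functions $\Pi^\circ U$ and $b$ are entire in $s$. We will control $\|U\|_h$ by the two quantities
\[
\cC=\sup_{|x|\le\pi,\ s\in S_h}|e^{-i\theta}\Pi^\circ U|,\qquad
\cB=\sup_{\tau=h}|e^{-i\theta}b|,
\]
where $\cB$ is maximized over the two half-lines.

\subsection{The linear estimate}
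Consider the interior equations in \eqref{sys} with the boundary conditions
\[
\pm f_x(\pm\pi)+\beta'f(\pm\pi)=\sqrt\lambda\,G_\pm,\qquad\beta'=\beta+\sqrt\lambda\,\gamma .
\]

\begin{lem}\label{interior}
Let either $|\sigma|\le1/2$ and $\gamma=0$, or $|\arg(-\sigma)|\le1/10$, $|\sigma+1|\ge1/16$ and $\gamma=\sqrt{-\sigma}$. Then the solution is holomorphic in $\sigma$, and
\[
\|f\|_\infty+\beta|f(\pm\pi)|\le C\la\sigma\ra^{-1/2}\|F\|_\infty+C\eta\max|G_\pm| .
\]
\end{lem}

\begin{proof}
We treat each parity $j$ on $(0,\pi)$. With $q^2=E+\lambda\sigma$, put
\[
v_-=\frac{\sin qx}q+\frac{2(1-j)}{\beta_0}\cos qx,\qquad v_+=\frac{\sin q(\pi-x)}q+\frac{\cos q(\pi-x)}{\beta'} .
\]
Their Wronskian is $\mathcal W=v_-(\pi)+v_-'(\pi)/\beta'$, and
\[
\mathcal Wf(x)=\lambda\int_0^\pi v_-(\min(x,x'))\,v_+(\max(x,x'))F(x')\,dx'+\frac{\sqrt\lambda}{\beta'}\,G\,v_-(x).
\]
Suppose that $|\lambda\sigma|\le1/2$. Then $v_\pm$ are bounded, $v_+(\pi)=1/\beta'$ and $v_-(\pi)=\mathcal W+O(1/\beta)$. By \eqref{eig} and \eqref{disp}, $|\mathcal W|\ge C^{-1}\lambda\la\sigma\ra$. The estimate follows.

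Suppose that $|\lambda\sigma|\ge1/2$. Then the Green function is bounded by $C\la q\ra^{-1}e^{-\la q\ra|x-x'|/C}$, and by $C\beta^{-1}e^{-\la q\ra(\pi-x')/C}$ when $x=\pi$. The boundary term is at most $C\sqrt\lambda\,|G|/\beta$. The estimate again follows.
\end{proof}

\begin{lem}\label{linear}
Suppose that $F=F_1+F_2$ on $I_h\times\RR$, with $F_1$ holomorphic in $S_h$, and that
\begin{equation}\label{source}
\begin{gathered}
|F_1|\le A|e^{i\theta}|\,\mathsf r\min(1,\mathsf p),\qquad|F_2|\le Ae^{-2.3h}\mathsf r,\\
\ep|w|^3\le A\beta^{-1}e^{-2.33h}\quad\text{for }Y-1/k\le y\le Y,\ s\in\RR .
\end{gathered}
\end{equation}
Then
\begin{equation}\label{lin}
\|U\|_h\le C(A+\cC+\cB/\ell).
\end{equation}
Moreover,
\begin{equation}\label{extra}
|\Pi^\circ U|\le C(A+\cC)|e^{i\theta}|\,\mathsf r\ \text{ in }S_h,\qquad
\beta|\Pi_{<k}a|\le C(A+\eta\cB)|e^{i\theta}|\ \text{ on }\tau=h .
\end{equation}
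\end{lem}

\begin{proof}
We apply each frequency block to \eqref{sys}, solve in $x$, and use (M1). Except in the block $\Pi^\circ$, terms containing $F_1$ or $b$ go into $U_1$, and terms containing $F_2$ or data at $y=Y$ go into $U_2$. Proposition \ref{transp} bounds the data at $Y$ in the block $\Pi_z^\pm$ by $CAz^{-1}\beta^{-1}e^{-2.33h}$.

\emph{Negative frequencies, $z\ge k$.} Put $\gamma=\sqrt{-\sigma}$ and $G=w_y+\gamma w$. Then
\begin{equation}\label{ell}
G(y)=e^{-\gamma(Y-y)}G(Y)+\int_y^Ye^{-\gamma(y'-y)}F\,dy',\qquad
w(y)=e^{-\gamma y}a+\int_0^ye^{-\gamma(y-y')}G\,dy'.
\end{equation}
The interior boundary condition is that of Lemma \ref{interior}, with $G_+=G(0)$. So in the block $(1-\Pi^\circ)\Pi_z^-$, the contribution of $F_1$ to $|f|+\beta|a|$ is at most $CAz^{-1}|e^{i\theta}|$.

If $z\ge4\kappa$, then $\Re\gamma\ge2\kappa$ near the block, and \eqref{ell} preserves the weight $\mathsf p$ on each line. If $z<4\kappa$, then \eqref{ell} bounds the contribution to $w$ by $CA\beta^{-1}|e^{i\theta}|$ on $\tau=h$. Since $\beta^{-1}\le\ell$, (M2) turns this into a bound by $CA|e^{i\theta}|\mathsf p$. The terms sent to $U_2$ are bounded in the same way on $\RR$. All these bounds sum over $z$.

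\emph{The block $\Pi^\circ$.} We put all of $\Pi^\circ U$ into $U_1$. Its interior part is bounded by $\cC|e^{i\theta}|$. The terms containing $F_2$ or $G(Y)$ are band limited, and they grow by at most $Ce^{0.26h}|e^{i\theta}|$ on passing to $S_h$. The interior equation bounds $f_x$. The relation $\beta'a=\sqrt\lambda\,G(0)-f_x(\pi)$ then gives $\beta|a|\le C(A+\cC)|e^{i\theta}|$. Now \eqref{ell} bounds the exterior part, both with the weight $\mathsf p$ and with the weight $\mathsf r$.

\emph{Positive frequencies, $z\ge k$.} We solve inward from $Y$:
\begin{align}
w(y)&=\cos(\sqrt\sigma(Y-y))\,w(Y)-\frac{\sin\sqrt\sigma(Y-y)}{\sqrt\sigma}\,w_y(Y)-\int_y^Y\frac{\sin\sqrt\sigma(y'-y)}{\sqrt\sigma}F\,dy',\label{rad}\\
f(x)&=a\cos q(\pi-x)+\big(\beta a-\sqrt\lambda\,w_y(0)\big)\frac{\sin q(\pi-x)}q-\lambda\int_x^\pi\frac{\sin q(x'-x)}qF\,dx'.\notag
\end{align}
Here $0<x<\pi$, and the left well is solved from the left. Substitute the first formula into the second, and consider the region $|\Im\sqrt\sigma|\le k/10$ near the block. A source at $y'$ has kernel at most $Cz^{-1}e^{\kappa'y'}$ in the exterior, and at most $C\beta z^{-1}e^{\kappa'y'}$ in the interior. An interior source has kernel at most $Cz^{-1}$.

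In (M1) we have $L/r\le Cz$. So $F_1$ contributes at most $CAz^{-1/2}|e^{i\theta}|$ to $|f|+\beta|w|$ on $\tau=h$, and (M2) applies. The term $F_2$ is bounded likewise on $\RR$. The data at $Y$ lose only the factor $e^{\kappa'Y}\le Ce^{0.01h}$. Again the bounds sum over $z$.

\emph{The block $\Pi_{<k}$.} Lemma \ref{interior}, with $\gamma=0$ and $G_+=b$, bounds $f$ and $a$. In particular it gives the second estimate in \eqref{extra}. We then solve for $w$ outward from the data $(a,b)$ at $y=0$. The kernels grow at most like $e^{\kappa'y}$. By (M2), the exterior contribution of $b$ is at most $C(\cB/\ell)|e^{i\theta}|\mathsf p$. The contributions of $F_1$ and $F_2$ are bounded as before.
\end{proof}

\section{Main Results}\label{sec:main}

\subsection{Statement of Theorem}

\begin{thm}\label{main}
Let $K\ge3$. There is $\ep_0>0$, and for each $\ep\in(0,\ep_0]$ there is $\beta_*$, such that the following holds for the potential \eqref{V} with $\beta\ge\beta_*$. Let $u$ be the solution of \eqref{nls} with data $u_0\in H^1(\RR)$ satisfying \eqref{data}. Then every sequence $t_n\to\infty$ has a subsequence along which
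\[
u(x,t_n+t)\longrightarrow e^{-i\Omega t}\Psi(x)\qquad\text{locally uniformly in }(x,t),
\]
where $e^{-i\Omega t}\Psi$ is a nonzero nonlinear bound state. Hence, for every $R>0$, the $L^\infty(-R,R)$ distance from $u(t)$ to the set of nonlinear bound states tends to $0$ as $t\to\infty$.
\end{thm}

In particular, none of the periodic orbits of the reduction is shadowed for all time, however small its amplitude. For two-mode data we can say more.

\begin{cor}\label{branch}
Let $u_0=\sqrt{\ep\lambda}\,(\rho_R\psi_R+\rho_L\psi_L)$ with $N=|\rho|^2\in[2/K,K]$. Then Theorem \ref{main} applies, and $N-C_K\ep\le|\rho(s)|^2\le N$ for all times. If $|N-N_{cr}|\ge2C_K\ep$ and $\beta$ is large, then for all large times the solution stays near one and the same branch: symmetric, antisymmetric or, when $N>N_{cr}$, trapped on the left or trapped on the right.
\end{cor}

\subsection{Proof of theorem}

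The main step is a bootstrap in the width of the strip.

\begin{prop}\label{boot}
There is $M=M(K)$ such that, for $\ep\le\ep_0(K)$ and $\beta\ge\beta_*(K,\ep)$, every limit solution satisfies $\|U\|_0\le M/2$ and
\[
\|U\|_h\le M\quad\Longrightarrow\quad\|U\|_h\le M/2\qquad\text{for all }h\ge0 .
\]
\end{prop}

\begin{proof}
We choose $M$ first, then $\ep$. It suffices to consider a sequence $\beta\to\infty$ of limit solutions and widths $h$, for which either $h=0$ or $\|U\|_h\le M$. We show that \eqref{source} holds with $A=1$, and that $\cC+\cB/\ell\le C_K+o(1)$. Then \eqref{lin} proves the proposition with a suitable $M=M(K)$.

\smallskip
\emph{Step 1: the source.} For $h=0$ take $F_1=0$ and use Lemmas \ref{apriori} and \ref{small}. Otherwise take a decomposition \eqref{norm} with constant $2M$, and put $F_1=2\ep U_1^2\tilde U_1$. On the real axis \eqref{weights} gives
\begin{equation}\label{realsize}
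|w|\le CM\beta^{-1}e^{-\kappa y/3}\qquad(y\le Y).
\end{equation}
Together with \eqref{weights}, this gives the bounds on $F_1$ and $F_2$, with $A=C\ep M^3$. For $y\ge Y-1/k$ we have $|w|\le CM\ell e^{-0.98h}$. Since $\ell^3\le\beta^{-1}e^{0.6h}$, the last bound in \eqref{source} follows. We take $\ep$ so small that $A\le1$.

\smallskip
\emph{Step 2: narrow strips.} Suppose that $\ell<1$, that is, $e^{0.6h}<\beta$. By Lemma \ref{small}, the function $b+\sqrt{|\sigma|}\,\Pi_{<k}a$ is $O(\lambda)$ on $\RR$, and its spectrum lies in $|\sigma|\le k^2$. The multiplier $\sqrt{|\sigma|}$, cut off smoothly, has kernel $O(\la s\ra^{-3/2})$. So \eqref{temp} and \eqref{extra} give
\[
\cB\le O(\lambda e^{1.01h})+C\beta^{-1}(1+\eta\cB).
\]
Here $\lambda e^{1.01h}/\ell=\beta^{-3/4}e^{0.41h}\le\beta^{-1/15}$. Hence $\cB/\ell\le C+o(1)$.

If $h$ stays bounded, then $\ell<1$. Proposition \ref{approx} shows that near any real time $\rho$ is close to a stationary solution, and $\theta'$ is close to its frequency. So $\cC\le C_K$, and we are done.

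From now on $h\to\infty$. It remains to show that $\cB\to0$, which covers the case $\ell=1$, and that $\cC\le C_K$. Let $d=h-|\tau|$ be the distance to the edge of the strip. By the three lines theorem,
\begin{equation}\label{three}
G=O(|e^{i\theta}|)\text{ in }S_h,\quad G=O(e^{-\gamma h})\text{ on }\RR
\quad\Longrightarrow\quad G=O(e^{-\gamma d}|e^{i\theta}|)
\end{equation}
for holomorphic $G$.

\smallskip
\emph{Step 3: the part near frequency $-1$.} Let $\chi$ equal $1$ on $[-\pi,\pi]$ and for $y\le Y-1$, and vanish for $y\ge Y$. Put $U^\circ=\chi\,\Pi^\circ U$. By \eqref{norm}, $\cC\le CM$. By \eqref{extra}, the exterior part of $e^{-i\theta}U^\circ$ has norm $O(\beta^{-1}\lambda^{-1/4})=o(1)$ in $L^2(dx)\cap L^\infty$. We claim that
\begin{equation}\label{carrier}
\big\|i\partial_sU^\circ-\sH U^\circ+2\ep(U^\circ)^2\widetilde{U^\circ}\big\|_{L^2(dx)}=O(e^{-d/10}|e^{i\theta}|).
\end{equation}
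The function inside the norm is $2\ep(U^\circ)^2\widetilde{U^\circ}-\chi\Pi^\circ F+[\chi,\sH]\Pi^\circ U$. It is $O(|e^{i\theta}|)$ in $S_h$, by \eqref{source}, \eqref{extra} and the exterior equation. On $\RR$ it is $O(e^{-h/10})$, by (M3) applied to $U_1$ and $F_1$, and by \eqref{realsize}. So \eqref{three} proves the claim.

Consequently the mass $\cM(s)=\int U^\circ\widetilde{U^\circ}dx$ satisfies
\begin{equation}\label{mass}
\cM'=O(e^{-d/10})\ \text{ in }S_h,\qquad \cM=|\rho|^2+o(1)\ \text{ on }\RR .
\end{equation}

\smallskip
\emph{Step 4: limits at the edge of the strip.} Let $\Pi^\flat$ equal $1$ on $|\sigma+1|\le2.2$ and be supported in $|\sigma+1|\le2.25$. Put $U^\flat=\Pi^\flat U$ and $F^\flat=\Pi^\flat F$. In $S_h$, the contributions of $U_2$ and $F_2$ to these entire functions are $o(1)|e^{i\theta}|$ times their weights. By (M3), \eqref{realsize} and \eqref{three}, for each fixed interior $x$,
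\begin{equation}\label{cubic}
F^\flat-2\ep(U^\flat)^2\widetilde{U^\flat}=O(e^{-2.19d}|e^{i\theta}|).
\end{equation}
For each fixed exterior $y$, the same holds with an extra factor $\beta^{-1}$.

Take any points $s_n$ with $\Im s_n=h$. Translate them to the origin. Multiply $U^\flat,F^\flat$ by $e^{-i\theta(s_n)}$, and $\widetilde{U^\flat}$ by $e^{i\theta(s_n)}$. Along a subsequence, $\theta(s_n+s)-\theta(s_n)\to\Omega s$ with $\Omega$ real. The functions are band limited and solve \eqref{sys}, so they are precompact locally in $(x,s)$. By \eqref{temp}, limits commute with the multipliers used below.

In the right well, $f^\flat\to\sqrt{2/\pi}\,\rho_R(s)\sin x$, where $\rho$ now denotes the limit. The left well gives $\rho_L$, and $\widetilde{f^\flat}$ gives $\tilde\rho$. The interface condition yields
\[
\beta a^\flat\to\sqrt{2/\pi}\,\rho_R,\qquad\beta\widetilde{a^\flat}\to\sqrt{2/\pi}\,\tilde\rho_R .
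\]
Pair the interior equation with $\varphi_j$. The boundary terms are $O(\eta)$. So by \eqref{cubic}, $(\rho,\tilde\rho)$ solves \eqref{dimer} with the errors allowed in Lemma \ref{gap}(b). By \eqref{mass}, $n_R+n_L$ tends to some $N\in[1/2K,K]$ as $\Im s\to-\infty$.

In the exterior, $w^\flat\to w_\infty$, $\beta\widetilde{w^\flat}\to v_\infty$ and $\beta F^\flat\to F_\infty$. We identify these limits.

The estimates of Lemma \ref{linear} for a single block $\Pi_z^\pm$ hold for every fixed $z>0$, with constants depending on $z$. They show that such a block contributes $O(\beta^{-1})$ to $w^\flat$. So $w_\infty$ has spectrum $\{0\}$. It is bounded on horizontal lines, solves the free equation, and vanishes at $y=0$. Hence
\[
w_\infty=b_\infty y,\qquad b_\infty=\lim e^{-i\theta(s_n)}b(s_n).
\]
By \eqref{weights} and \eqref{source}, $v_\infty$ solves $\partial_y^2v_\infty=\sigma v_\infty$, with boundary value $\sqrt{2/\pi}\,\tilde\rho_R$. Also $e^{i\Omega s}v_\infty$ is bounded for $y\ge0$ and $\Im s\le0$, so $v_\infty$ has spectrum in $[\Omega,\infty)$. By \eqref{cubic}, $F_\infty$ agrees with $2\ep b_\infty^2y^2v_\infty$ at all frequencies below $1.15$.

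Now let $\Pi$ be a smooth cutoff with compact support in $(0,1.15)$, and apply it to \eqref{rad} at $y=0$. On $\tau=h$, the terms from $y=Y$ are $O(\beta^{-1}e^{(-2.3+2.2)h}|e^{i\theta}|)$. Multiplying by $\beta$ and passing to the limit, we get
\begin{equation}\label{fgr}
\sqrt{2/\pi}\;\Pi\rho_R=-2\ep\,b_\infty^2\int_0^\infty y^2\,\frac{\sin\sqrt\sigma y}{\sqrt\sigma}\,\Pi v_\infty\,dy .
\end{equation}
The same holds on the left. Thus $\rho$ has no spectrum in $(0,\Omega)$, and Lemma \ref{gap}(b) applies.

It follows that, below frequency $1.15$, the only frequency of $\rho$ is $-\Omega$, and the only frequency of $\tilde\rho$ is $\Omega$. In that range $v_\infty=\sqrt{2/\pi}\,\tilde\rho_R^*e^{-i\Omega s-\sqrt\Omega y}$, and $\tilde\rho_R^*\ne0$ by \eqref{stat}. Take $\Pi=1$ near $\Omega$ in \eqref{fgr}. The left side vanishes, while
\[
\int_0^\infty y^2e^{-y}\sin y\,dy=\tfrac12\ne0 .
\]
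Hence $b_\infty=0$. Since the points $s_n$ were arbitrary, $\cB\to0$.

We have also shown that $(U^\circ,\widetilde{U^\circ})$ converges to a stationary two-mode solution near the upper edge. By conjugation the same holds near the lower edge. At points with $d\to\infty$, the limit is bounded and entire in the rotating frame, and solves \eqref{dimer} by \eqref{carrier}. So it is stationary, by Liouville's theorem.

Thus near every point of $S_h$, the pair $(e^{-i\theta}U^\circ,e^{i\theta}\widetilde{U^\circ})$ is within $o(1)$, in $L^2\cap L^\infty$, of a constant pair. This pair comes from a stationary solution with mass in $[1/2K,K]$ and frequency $\theta'+o(1)$.

Put $c=\int U^\circ\psi_R\,dx$. By \eqref{stat}, $c\tilde c$ is bounded away from zero. So $\vartheta=\frac1{2i}\log(c/\tilde c)$ is holomorphic in $S_h$ and real on $\RR$, and
\begin{equation}\label{vartheta}
\|U^\circ\|_{L^2\cap L^\infty}\le C_K|e^{i\vartheta}|,\qquad \sup_{S_h}|\vartheta'-\theta'|=o(1).
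\end{equation}
To bound $\cC$ we must still show that $\Im(\vartheta-\theta)$ does not accumulate across the wide strip.

\smallskip
\emph{Step 5: the phase.} We claim that
\begin{equation}\label{decay}
\vartheta'-\theta'=O(d^{-4/3})\qquad\text{for }d\ge1 .
\end{equation}
Put $\Psi=e^{-i\vartheta}U^\circ$ and $\mathcal L=\sH+\vartheta'-2\ep\Psi\tilde\Psi$. By \eqref{carrier},
\[
\mathcal L\Psi=i\Psi_s+O(e^{-d/10}),\qquad\mathcal L\tilde\Psi=-i\tilde\Psi_s+O(e^{-d/10})\qquad\text{in }L^2 .
\]
Cauchy's estimate gives $\Psi_s,\tilde\Psi_s=O(1/d)$. For $|\Omega-1|\le1/2$, the operator $(\sH+\Omega)^{-1}P_c$ maps $L^2$ to $L^2\cap L^\infty$ with norm at most $C$. This is because $\sH P_c\ge0$ and $\|f_x\|_2^2\le\la Hf,f\ra+2\|f\|_2^2$.

Let $Z=\Psi-\tilde\Psi$. By the definition of $\vartheta$, $Z=Z_L\psi_L+P_cZ$. Also $\mathcal LZ=O(1/d)$. Applying $P_c$ gives $\|P_cZ\|_{L^2\cap L^\infty}\le C_K\ep|Z_L|+O(1/d)$. Pairing with $\psi_R$ gives $(\ep-C_K\ep^2-o(1))|Z_L|=O(1/d)$. So $Z=O(1/d)$ in $L^2\cap L^\infty$, and $Z_s=O(d^{-2})$ by Cauchy's estimate. Therefore $X=(\Psi+\tilde\Psi)/2$ satisfies
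\[
(\sH+\vartheta')X-2\ep X^3=O(d^{-2}),\qquad\int X^2dx=\cM+O(d^{-2}).
\]

We apply a Lyapunov--Schmidt reduction to this stationary problem. Write $X=x_0\psi_0+x_1\psi_1+P_cX$ and $\vartheta'=1+\ep\omega$. Then $|x_j|+|\omega|\le C_K$. By contraction, $P_cX$ equals a holomorphic function of $(x_0,x_1,\omega)$ of size at most $C_K\ep$, up to an error $O(d^{-2})$. The problem is invariant under $X\mapsto-X$ and under reflection in $x$. With $p_j=x_j^2$, the reduced equations therefore take the form
\[
x_0\mathcal G_0=O(d^{-2}),\qquad x_1\mathcal G_1=O(d^{-2}),\qquad\mathcal G_2=\cM+O(d^{-2}),
\]
where the $\mathcal G_j$ are holomorphic in $(p_0,p_1,\omega)$. On a fixed polydisc they are within $C_K\ep+o(1)$, in $C^1$, of the affine functions
\[
\omega-1-\tfrac g2(p_0+3p_1),\qquad\omega+1-\tfrac g2(3p_0+p_1),\qquad p_0+p_1 .
\]

For $j=0,1$, either $p_j$ or $\mathcal G_j$ is $O(d^{-4/3})$. For large $d$ the two $p_j$ are not both small. So one of the three maps
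\[
(p_1,\mathcal G_0,\mathcal G_2),\qquad(p_0,\mathcal G_1,\mathcal G_2),\qquad(\mathcal G_0,\mathcal G_1,\mathcal G_2)
\]
takes the value $(0,0,\cM)+O(d^{-4/3})$. Each map is a small perturbation of an invertible affine map, hence bi-Lipschitz. This remains true at the bifurcation.

Fix $s_0\in\RR$ and a large $d_0\le h$. Consider the connected set $\{|\Re s-s_0|\le e^{h/20},\ d\ge d_0\}$. By \eqref{mass}, $\cM$ varies there by $O(d_0^{-2})$. So the values of $\omega$ there lie in a union of three sets of diameter $O(d_0^{-4/3})$. By connectedness, $\vartheta'$ varies by $O(d_0^{-4/3})$ on the whole set.

On $\RR$, the difference $\vartheta-\arg\rho_R$ is bounded. So $\theta'$ is, up to $O(1/T)$, the Gaussian average of $\vartheta'$ at scale $T\ll e^{h/20}$. Also $\theta'(s)-\theta'(\Re s)=O(h/T)$. This proves \eqref{decay} for large $d$, and for bounded $d$ it follows from \eqref{vartheta}.

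Finally, we integrate vertically from the real axis. By \eqref{vartheta} and \eqref{decay},
\[
\sup_{S_h}|\Im(\vartheta-\theta)|\le\int_0^\infty\min\big(o(1),O(d^{-4/3})\big)\,dd=o(1).
\]
So \eqref{vartheta} gives $\cC\le C_K$. The proposition is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U$ be a limit solution, and suppose that $\|U\|_h\le M/2$. We claim that $\|U\|_{h'}\le M$ for $h\le h'\le h+\delta$, where $\delta>0$ is uniform for bounded $h$.

To see this, convolve $U_1$ and $U_2$ in $s$ with a narrow Gaussian, and extend them constantly in $y$ beyond $Y$. The new $U_1$ is entire. For small $\delta$ it obeys \eqref{norm} at width $h'$ with nearly the same constant, since $\Im\theta$ and the weights depend continuously on $h$. The change in $U$ is uniformly small, because $U$ is uniformly continuous. We absorb this change into $U_2$, which proves the claim.

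Proposition \ref{boot} now gives $\|U\|_h\le M$ for every $h$. Fix $x$ and let $h\to\infty$. Then $U_2(x,\cdot)\to0$. The function $e^{-i\theta}U_1(x,\cdot)$ is bounded in $S_h$ independently of $h$, so its derivative on $\RR$ tends to zero. Along a subsequence independent of $x$, we have $\theta(s)-\theta(0)\to\Omega_*s$. Hence $U(x,s)=e^{i\Omega_*s}U(x,0)$ for all $x$ and $s$. This is a nonlinear bound state, and it is nonzero by Lemma \ref{apriori}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{branch}]
Since $\HH[u_0]\le\Omega_1\cN[u_0]$, condition \eqref{data} holds. The quantity $\la(\sH+1)U,U\ra-\ep\int|U|^4$ is conserved, and initially it is at most $C_K\ep$. As $\sH P_c\ge0$, it follows that $\|P_cU\|_2^2\le C_K\ep$ at all times. This gives the bounds on $|\rho|^2$.

By Proposition \ref{approx}, for all large times $\rho$ is close to the set of real stationary states with mass in $[N-C_K\ep,N]$. This set has two or four separated components, and $\rho$ is continuous in time.
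\end{proof}

\section{Conclusion and discussion}\label{sec:concl}

For the wells \eqref{V}, radiation removes all oscillation from solutions near the symmetry breaking threshold, as predicted in \cite{MW}. The proof never computes a Fermi golden rule coefficient for the oscillation. Instead, the poles of the two-mode system forbid a wide gap in its spectrum. The only explicit coefficient is the integral following \eqref{fgr}, and it serves to exclude the tails of slow solitons.

Our result falls short of the full conjecture in two ways.
\begin{enumerate}
\item The wells are special. Weak binding and strong barriers ensure that the two-mode system still governs the frequencies which radiate. For Gaussian or attractive delta wells at large separation, those frequencies are governed by a PDE near the complex singularities. We have not analyzed that problem.
\item We prove convergence to the set of bound states. We do not exclude an ever slower drift along a branch, caused by exchange of mass with distant slow solitons. Corollary \ref{branch} only limits the size of such a drift.
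\end{enumerate}
The limit cannot be a stable state for all data, since even data remain even. It would be interesting to show that, above the threshold, typical data select an asymmetric state.

\appendix

\section{Estimates from the Lax pair}\label{app}

We prove Proposition \ref{transp}. Replace $w$ by $\sqrt\ep\,z^{-1}w(y/z,t/z^2)$, and rescale the original solution in the same way. We may then assume that $z=1$ and that $w$ is a locally uniform limit of $u(\cdot,t_n+\cdot)$, $t_n\to\infty$. Here $u\in L^\infty_tH^1_y$ is continuous and solves $iu_t+u_{yy}+2|u|^2u=0$ for $y,t>0$. Moreover
\[
\|u(t)\|_{L^2}^2\le\delta,\qquad\limsup_{t\to\infty}\sup_{y\le R}|u(y,t)|\le\delta\quad\text{for every }R,
\]
with $\delta=1/C_0$ as small as we wish.

\subsection{Transfer matrices and Jost solutions}
The equation is the compatibility condition \cite{ZS} of $\Psi_y=\mathsf X\Psi$ and $\Psi_t=\mathsf T\Psi$, where
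\[
\mathsf X=\begin{pmatrix}-i\zeta/2&u\\-\bar u&i\zeta/2\end{pmatrix},\qquad
\mathsf T=\begin{pmatrix}-i\zeta^2/2+i|u|^2&\zeta u+iu_y\\-\zeta\bar u+i\bar u_y&i\zeta^2/2-i|u|^2\end{pmatrix}.
\]
If we mollify $u$ in $y$, the curvature $\mathsf X_t-\mathsf T_y+[\mathsf X,\mathsf T]$ tends to zero locally uniformly. Solve the second equation along a line $y=\text{const}$ on which the mollified $u_y$ converge in $L^1_{loc}$, and then solve the first. In the limit we obtain a continuous fundamental matrix $\Psi$. It solves the first equation for all $t$, and the second for almost all $y$.

For fixed $y$ put $\Phi(t',t)=\Psi(y,t')\Psi(y,t)^{-1}$. This matrix is entire in $\zeta$, has determinant one, and is unitary for real $\zeta$. Average the second equation against a narrow bump in $y$, and integrate $u_y$ by parts. Gronwall's inequality then bounds $\Phi(t',t)$ for $|t'-t|\le1$ and all large $t$. The bound is locally uniform in $\zeta$ and independent of $u$ and $y$.

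For $\Im\zeta>0$, let $e^{i\zeta y/2}\mu(y,t,\zeta)$ be the Jost solution of the first equation:
\[
\mu_1=-\int_y^\infty e^{i\zeta(y'-y)}u\mu_2\,dy',\qquad\mu_2=1+\int_y^\infty\bar u\mu_1\,dy' .
\]
It exists by contraction near $y=\infty$, is holomorphic in $\zeta$, and never vanishes. Since $\partial_y|\mu|^2=2\Im\zeta\,|\mu_1|^2\ge0$,
\begin{equation}\label{jost}
|\mu|\le1,\qquad|\mu_1|^2\le\delta/\Im\zeta,\qquad|\mu_2-1|\le\delta/\Im\zeta .
\end{equation}
Along a sequence $y\to\infty$, both $u$ and $u_y$ tend to zero in $L^1(t,t')$. Comparing solutions along this sequence gives
\begin{equation}\label{evol}
\Phi(t',t)\mu(t)=e^{i\zeta^2(t'-t)/2}\mu(t').
\end{equation}

\begin{lem}\label{transfer}
Let $\mathcal K$ be a compact subset of $\{\Im\zeta\ge0,\ \pm\Re\zeta>0\}$, and fix $y$. For all large $t,t'$ with $\pm(t'-t)\ge1$, the matrix $\mathcal F=e^{i\zeta^2(t'-t)/2}\Phi(t',t)$ satisfies
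\[
\|\mathcal F(\zeta)\|\le e^{C_{\mathcal K}\Im\zeta},\qquad\zeta\in\mathcal K .
\]
\end{lem}

\begin{proof}
Constants here depend on $\mathcal K$. Divide the time interval into equal steps of length in $[1/2,1]$. Let $\mu^{(l)}$ be the value of $\mu$ at $l$ steps from $t'$. By \eqref{evol}, the bounded step matrices are triangular in orthonormal bases containing $\mu^{(l)}/|\mu^{(l)}|$. Their diagonal entries telescope, and consecutive values of $|\mu^{(l)}|$ are comparable. Multiplying them gives
\begin{equation}\label{product}
\|\mathcal F\|\le C\sum_{l\ge0}e^{-cl\Im\zeta}|\mu^{(l)}|^{-2}\le C\sum_{l\ge0}e^{-cl\Im\zeta+2f_l},\qquad f_l=-\log|\mu_2^{(l)}| .
\end{equation}
Each $f_l$ is nonnegative and superharmonic, and $f_l(i\nu)\le2/\nu$ for $\nu\ge2$. By the Riesz representation, it is the integral of the kernel
\[
\frac1{2\Im\zeta'}\log\Big|\frac{\zeta-\overline{\zeta'}}{\zeta-\zeta'}\Big|
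\]
against a measure of mass at most $2$ on $\Im\zeta'\ge0$. For real $\zeta'$ the kernel means $\Im\zeta/|\zeta-\zeta'|^2$. On a disc of radius $c\nu$ at height $\nu$, Minkowski's inequality bounds the mean of $f_l^3$ by $C\nu^{-3}$.

On such a disc, \eqref{product} and the inequality $(A-B)_+\le A^3/B^2$ give
\[
\log\|\mathcal F\|\le C+\log_+\frac1\nu+2f_0+C\sum_{l\ge1}\frac{f_l^3}{(l\nu)^2}.
\]
Since $\log\|\mathcal F\|$ is subharmonic, taking means gives $\log\|\mathcal F\|\le C(\Im\zeta)^{-5}$ near $\mathcal K$.

On the real axis $\|\mathcal F\|=1$. Take a triangle with base $[\xi_1,\xi_2]$ on the relevant half-axis, and base angles $\pi/15$. For large $B$, the subharmonic function
\[
\log\|\mathcal F\|-B\Re\big[(\zeta-\xi_1)^{-5}+(\xi_2-\zeta)^{-5}\big]
\]
is nonpositive on the boundary of the triangle, hence inside. So $\log\|\mathcal F\|\le C$ up to the real axis. Comparison with harmonic measure in half-discs improves this to $C\Im\zeta$.
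\end{proof}

\subsection{Continuation across the continuous spectrum}
Pass to a subsequence such that $t_{n+1}-t_n\to\infty$ and $\mu(y,t_n+t,\zeta)\to\mu^\infty$ locally uniformly. For $\Im\zeta>1/16$, the ratio $m=\mu_1^\infty/\mu_2^\infty$ is $O(\sqrt\delta)$. It solves
\begin{equation}\label{riccati}
\begin{aligned}
m_y&=-i\zeta m+w+\bar wm^2,\\
m_t&=-i\zeta^2m+\zeta w+iw_y+2i|w|^2m+(\zeta\bar w-i\bar w_y)m^2 .
\end{aligned}
\end{equation}

\begin{lem}\label{continue}
If $\delta$ is small, $m$ extends holomorphically to
\[
\mathcal D=\{1/4<|\zeta|<4,\ -\pi/8<\arg\zeta<9\pi/8\}.
\]
The extension satisfies $|m|\le1$ and \eqref{riccati}.
\end{lem}

\begin{proof}
Fix $(y,t)$. Apply Lemma \ref{transfer} in the first quadrant, from time $t_n+t$ to time $t_{n+1}+t$. A subsequence of the matrices $\mathcal F$ converges to a holomorphic $P(\zeta)$, with $\|P\|\le e^{C\Im\zeta}$ on compact sets reaching the positive axis. By \eqref{evol},
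\[
\det P=0,\qquad P\mu^\infty=0,\qquad(\operatorname{adj}P)\mu^\infty=\mu^\infty .
\]
So $P$ is a rank one projection whose kernel contains $\mu^\infty$. For such a projection, $\|P-P^*\|^2=\|P\|^2-1$. This tends to zero at the positive axis. By Schwarz reflection, $P$ extends to the right half-plane with $P(\bar\zeta)=P(\zeta)^*$, and it is locally bounded there by absolute constants.

For $\Im\zeta>1/16$, the second column of $P$ is $O(\sqrt\delta)$. By the two constants theorem, it is small on the part of $\mathcal D$ with $\Re\zeta>0$ and $\Im\zeta\le1/8$. There $P_{11}=1-P_{22}$ is close to $1$, and $m=-P_{12}/P_{11}$ is the required extension. In the left half-plane we exchange $t_n$ and $t_{n+1}$. Equations \eqref{riccati}, in weak form, persist by analytic continuation.
\end{proof}

\subsection{Proof of Proposition \ref{transp}}
Translate $y_0$ to $0$, and put $A=\sup_{J\times\RR}|w|\le1$. Let $\chi$ be a bump function in $J$ with integral one, and put $m_*=\int\chi e^{i\zeta y}m\,dy$. In \eqref{riccati}, integrate the terms containing $w_y$ by parts. This gives
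\[
e^{i\zeta y}m=m_*+O(A)\ \text{ on }J,\qquad\partial_tm_*=-i\zeta^2m_*+O(A).
\]
Since $m_*$ is bounded in $t$, it follows that $|m_*|\le CA/|\Im\zeta^2|$. Take a small disc centered on one of the coordinate axes. Multiply $m_*$ by the quadratic polynomial vanishing where the boundary circle meets that axis, and apply the maximum principle. We find that $|m|\le CA$ for $y\in J$ and $\zeta$ in compact subsets of $\mathcal D$.

Now define
\[
\mathcal J(t,\zeta)=\int\chi(y)\Big(e^{i\zeta y}m(y,t,\zeta)-\int_0^ye^{i\zeta y'}w(y',t)\,dy'\Big)dy .
\]
Differentiate in $t$, using \eqref{riccati} and the equation for $w$. The linear terms at $y$ cancel, leaving
\[
i(\zeta^2-\sigma)\mathcal J=(\zeta w+iw_y)(0,t)+\mathcal E(t,\zeta).
\]
Here $\mathcal E$ collects the cubic terms. It is holomorphic in $\zeta$. After one integration by parts, $|\mathcal E|\le CA^3$.

Let $\zeta(\sigma)$ be $\sqrt\sigma$ or $-\sqrt\sigma$ on the support of $\Pi_1^+$, or $i\sqrt{-\sigma}$ on the support of $\Pi_1^-$. Apply the multiplier $\Pi_1^\pm/(\zeta-\zeta(\sigma))$, and integrate over a contour in $\mathcal D$ enclosing the range of $\zeta(\sigma)$. The left side contributes zero, since $\zeta-\zeta(\sigma)$ divides $\zeta^2-\sigma$. Hence
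\[
\big\|\Pi_1^\pm\big(\zeta(\sigma)w+iw_y\big)(0)\big\|_\infty\le CA^3 .
\]
The three choices of $\zeta(\sigma)$ give the three terms in the proposition. Undoing the scaling completes the proof. \qed

\end{document}
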